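\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Inverse scattering from an incomplete S-matrix]{Inverse scattering on non-compact manifolds from an incomplete S-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction and summary}

This paper asks how much of the scattering matrix is needed to determine a non-compact manifold with conic singularities. Isozaki and Lassas \cite[Ch.~2, Theorem 6.1]{IL} proved that one known end, together with the whole diagonal entry $S_{11}(\lambda)$ of that end, is enough. We show that this entry need only be known modulo operators of finite rank. For a warped product end we show, under a condition on the singularities, that most of its columns can be discarded. When the cross section is a torus or a sphere, we find exactly which sets of modes or degrees of positive density suffice.

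\subsection{Manifolds and S-matrices}

A \emph{conic manifold} will mean a connected space $X$ of dimension $n\ge2$ which satisfies the assumptions (C-1)--(C-4), (D) and (A-1)--(A-3) of \cite{IL}. Its singular set may be empty. It has finitely many ends $E_j=(0,\infty)\times Y_j$, with $Y_j$ connected, on which
\[
g=dr^2+\rho_j(r)^2h_j(r),\qquad h_j(r)=h_j+O(r^{-\gamma_0}),\quad \gamma_0>1 .
\]
Each end is either \emph{regular}, with $\rho_j'/\rho_j\ge\beta_j/r$ for large $r$, or a \emph{cusp}, with $\rho_j=O(r^{-\beta_j})$. Here $\beta_j>0$. The \emph{threshold} of $E_j$ is
\[
\lambda_j=\lim_{r\to\infty}\Big(\frac{(n-1)\rho_j'}{2\rho_j}\Big)^2 .
\]
An end is \emph{warped} if $h_j(r)=h_j$. A \emph{pure cusp} is a warped cusp which satisfies (A-4-2) of \cite{IL}.

The entry $S_{jk}(\lambda)$ maps incoming data at $E_j$ to outgoing data at $E_k$. On a regular end the data lie in $L^2(Y_j)$. On a pure cusp we use the generalized S-matrix of \cite{IL}. Its diagonal entry is an infinite matrix, indexed by the eigenfunctions of the cross section, and we let it act on finite sequences.

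Throughout, $X_1$ and $X_2$ are conic manifolds with a common end $E=E_1=(0,\infty)\times Y$, which is regular or a pure cusp. We fix a set $\Lambda\subset(\lambda_1,\infty)$ of positive measure which contains no threshold or eigenvalue of either manifold. We write $X_1\cong X_2$ if there is an isometry of metric spaces $X_1\to X_2$ which is the identity on $E$.

\subsection{Inverse scattering modulo finite rank}

\begin{main}\label{A}
If $S^{(1)}_{11}(\lambda)-S^{(2)}_{11}(\lambda)$ has finite rank for every $\lambda\in\Lambda$, then $X_1\cong X_2$.
\end{main}

The rank and the range may depend on $\lambda$. In particular, any finite number of rows and columns of $S_{11}$ may be deleted.

The theorem of \cite{IL} is the case of rank zero, and it has two further hypotheses. The first is (A-4-1): an end with $\beta_1\le1/3$ must be warped. The second is (L): the volume density differs from $1$ at every singular point. Theorem \ref{A} needs neither. An isometry preserves the volume density, and it is smooth wherever it maps a regular point to a regular point. So under (L) we recover the full conclusion of \cite{IL}.

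Theorem \ref{A} also makes off-diagonal entries usable.

\begin{main}\label{B}
Suppose that $E_1$ is regular, and that every other regular end of $X_1$ and of $X_2$ has threshold greater than $\lambda_1$. Let $E_2$ be a second common end, regular or a pure cusp, and let $\Lambda\subset(\lambda_2,\infty)$. If $S^{(1)}_{12}(\lambda)=S^{(2)}_{12}(\lambda)$ for $\lambda\in\Lambda$, then $X_1\cong X_2$.
\end{main}

This applies, for instance, to manifolds with one Euclidean end and any number of hyperbolic funnels and cusps.

\subsection{Inverse scattering from sparse incident waves}

Now let $E$ be warped. Let $(e_\ell)$ be an orthonormal basis of $L^2(Y)$ with $-\Delta_Ye_\ell=\mu_\ell^2e_\ell$, $\mu_\ell\ge0$. We impose one condition on the singularities.

\medskip\noindent
\textbf{(M)} \emph{A shortest path which starts at a regular point contains no singular point, except possibly its end point.}

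\medskip
This holds for smooth manifolds, for Riemannian orbifolds, and for surfaces with cone angles less than $2\pi$. We call a set $\mathcal L$ of indices \emph{determining} if, for all $X_1,X_2$ satisfying (M) and all $\Lambda$,
\[
S^{(1)}_{11}(\lambda)e_\ell=S^{(2)}_{11}(\lambda)e_\ell\quad(\ell\in\mathcal L,\ \lambda\in\Lambda)\qquad\Longrightarrow\qquad X_1\cong X_2 .
\]
No symmetry, convexity or non-trapping condition is placed on the unknown part of the manifolds.

\begin{main}\label{C}
A set $\mathcal L$ is determining if the following two conditions hold on the regular part of $Y$.
\begin{itemize}
\item[(U-1)] Every point has a neighborhood $W$ such that no nonzero $\phi\in C_0^\infty(W)$ is orthogonal to all $e_\ell$, $\ell\in\mathcal L$.
\item[(U-2)] If $y\ne y'$, $\alpha,\alpha'\ge0$, and $\alpha e_\ell(y)=\alpha'e_\ell(y')$ for all $\ell\in\mathcal L$, then $\alpha=\alpha'=0$.
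\end{itemize}
\end{main}

For the usual cross sections this criterion is sharp. Upper density in $\mathbb Z^{n-1}$ is taken along the cubes $[-R,R]^{n-1}$.

\begin{main}\label{D}
\leavevmode
\begin{enumerate}
\item Let $Y$ be a flat torus, with modes $e^{im\cdot y}$, $m\in\mathbb Z^{n-1}$. A set $\mathcal L\subset\mathbb Z^{n-1}$ of positive upper density is determining if and only if it generates the group $\mathbb Z^{n-1}$.
\item Let $Y$ be a round sphere and $n\ge3$. Let $\mathcal L$ consist of the spherical harmonics whose degree lies in a set $A\subset\mathbb N$ of positive upper density. Then $\mathcal L$ is determining if and only if $A$ contains an odd number.
\item Let $Y$ be arbitrary. Let $0<a_1<b_1<a_2<b_2<\cdots$ satisfy $\sum_k(b_k/a_k-1)^2=\infty$. Then $\{\ell:\mu_\ell\in\bigcup_k(a_k,b_k)\}$ is determining.
\end{enumerate}
When the condition in \textup{(1)} or \textup{(2)} fails, there are smooth manifolds with the same data which are not even homeomorphic.
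\end{main}

\subsection{Thresholds and open cases}

In (1) and (2), every set of upper density greater than $1/2$ is determining. The constant $1/2$ is optimal, as a subgroup of index two or the set of even degrees shows. Case (1) covers all cross sections in dimension $n=2$. In (3) we may take $a_k=4^k$ and $b_k=4^k(1+k^{-1/2})$. By Weyl's law, every smooth cross section therefore has a determining set of density zero.

We do not classify the sets of density zero. For $n\ge3$ an infinite generating set can fail (Example \ref{thin}). For $n=2$ the case of one mode is an analogue of the fixed angle problem, and we do not settle it. We also do not know whether (M) or the warped form of $E$ can be removed from Theorem \ref{C}. The hypothesis on thresholds in Theorem \ref{B} cannot simply be dropped (Example \ref{flip}).

\subsection{Related works}

The closest results are those of \cite{IL} and its predecessor \cite{IKL}. See \cite{SB} for asymptotically hyperbolic manifolds. These works use all incident waves of an end. They rest on the boundary control method \cite{BK,KKL} and on Tataru's theorem \cite{Ta}. We use that method only in the local form of Lemma \ref{local}, which is a version of known results \cite{KKL,HLOS}. The continuation of isometries by Green's functions follows \cite{LU,IKL,IL}.

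The passage from a set of energies of positive measure to all energies already occurs in \cite{IL}. The removal of (A-4-1) is an application of the Rellich theorem of Ito and Skibsted \cite{IS}. For a class of compact RCD spaces, Honda and Lu \cite{HL} prove uniqueness from the full local heat kernel without a condition such as (L).

Incomplete spectral data on compact manifolds are studied in \cite{KK,FK}. There the missing items are eigenvalues with their eigenfunctions, whereas here they are incident waves. Sparse sets of angular momenta are known to suffice for radially symmetric problems, even at one energy \cite{Ra,Ho,DN}. Finitely many plane waves distinguish a metric from the Euclidean one \cite{ORS}. For sources and receivers on disjoint sets, see \cite{LO,Yl}. The recent solution of the smooth anisotropic Calder\'on problem \cite{OA,CFKU} goes in another direction: it treats compact manifolds at one frequency, with all Cauchy data on a boundary patch. We do not use it.

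Both of our main arguments look at the first arrival of the difference of the two wave kernels. In Section 3, Titchmarsh's convolution theorem turns distinct points where the manifolds begin to differ into a nonzero minor. In Section 4, the first arrival occupies a small part of $Y$, so a few modes detect it.

\subsection{Precise assumptions and notations}

We write $M_i$ for the regular part of $X_i$ and $d_i$ for its distance. From now on $E$ and $Y$ denote the regular parts of the end and of its cross section.

In a conic chart the metric is comparable to the Euclidean one, and the singular set lifts to finitely many submanifolds of codimension at least two. This gives the following properties; see \cite[Ch.~1, \S1 and Ch.~2, \S2]{IL}.
\begin{itemize}
\item $X_i$ is the completion of the connected Riemannian manifold $M_i$, and its closed balls are compact.
\item The Laplacian $H_i$ is the Friedrichs extension of $-\Delta$ from $C_0^\infty(M_i)$.
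\item For every bounded set $B\subset M_i$,
\begin{equation}\label{S}
\operatorname{vol}\{x\in B:d_i(x,X_i\setminus M_i)<\epsilon\}=o(\epsilon),\qquad\epsilon\to0 .
\end{equation}
\end{itemize}
Theorems \ref{rank} and \ref{sparse} use no other property of conic manifolds.

We put $R_i(z)=(H_i-z)^{-1}$ and $C_i(t)=\cos(t\sqrt{H_i})$. The space $L^2_{comp}(E)$ consists of the $L^2$ functions supported in a compact range of $r$. We say that $u\in\mathcal B^*$, respectively $u\in\mathcal B_0^*$, on an end if $R^{-1}\int_{1<r<R}|u|^2$ is bounded, respectively tends to zero. Hausdorff measure is denoted by $\mathcal H^{n-1}$.

\section{From the S-matrix to the resolvent}

\subsection{The forward problem}

We quote the following facts from \cite[Ch.~1, \S\S7--14]{IL}. The energy $\lambda>\lambda_1$ is neither a threshold nor an eigenvalue.

\smallskip\noindent
\textbf{(F-1)} For $f\in L^2$ of bounded support, the weak limit $R(\lambda\pm i0)f$ exists. It is the unique outgoing, respectively incoming, solution of $(-\Delta-\lambda)u=f$.

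\smallskip\noindent
\textbf{(F-2)} If $E$ is regular, then on $E$ the function $R(\lambda\pm i0)f$ equals, modulo $\mathcal B_0^*$, an explicit wave with an amplitude $\mathcal F^{\pm}(\lambda)f\in L^2(Y)$. The form of this wave depends only on $E$. It lies in $\mathcal B_0^*$ only if its amplitude is zero.

\smallskip\noindent
\textbf{(F-3)} A solution of $(-\Delta-\lambda)u=0$ in $\mathcal B^*$ is determined by its incoming data, and also by its outgoing data. Let $\psi(\lambda)a$ be the solution with incoming data $a$ at $E$ and none elsewhere. If $E$ is regular, then $\psi(\lambda)=2\pi i\mathcal F^-(\lambda)^*$, and $2\pi i\mathcal F^+(\lambda)^*b$ has outgoing data $b$ at $E$ and none elsewhere.

\smallskip\noindent
\textbf{(F-4)} If $E$ is warped, the radial equation of the mode $e_\ell$ has an incoming solution $u_\ell^{in}$ and an outgoing solution $u_\ell^{out}$. For the nonconstant modes of a pure cusp, these are the growing and the decaying solution. The solution $\psi(\lambda)e_\ell$ becomes outgoing when $u_\ell^{in}e_\ell$ is subtracted on $E$. On a pure cusp,
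\begin{equation}\label{cusp}
\psi(\lambda)e_\ell=u_\ell^{in}e_\ell-\sum_k\big(S_{11}(\lambda)e_\ell\big)_k\,u_k^{out}e_k .
\end{equation}

\subsection{Rellich type theorem}

\begin{lemma}\label{rellich}
Let $E$ be regular and $\lambda>\lambda_1$. Suppose that $(-\Delta-\lambda)u=0$ on $E$, that $u\in\mathcal B_0^*$, and that $\phi(r)u\in H^1(X)$ for all $\phi\in C_0^\infty((0,\infty))$. Then $u=0$.
\end{lemma}

\begin{proof}
This is a case of the Rellich theorem in \cite[\S1.1]{IS}. That theorem concerns the Friedrichs Laplacian on a possibly incomplete manifold, with an escape function $r$ whose gradient flow is forward complete. When $|dr|=1$ for large $r$, its hypotheses at infinity hold if, for some $\sigma,\tau>0$:
\begin{itemize}
\item $r\nabla^2r\ge\sigma(g-dr^2)$;
\item $\Delta r$ is bounded, and its tangential gradient is $O(r^{-1-\tau})$;
\item $\frac14(\Delta r)^2+\frac12\partial_r\Delta r=q+O(r^{-1-\tau})$, where $q$ is bounded and $\partial_rq=O(r^{-1-\tau})$.
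\end{itemize}
Its conclusion holds for $\lambda>\limsup q$.

We apply it to $(1,\infty)\times Y$, with $r$ modified to be constant near the inner boundary. By (A-2),
\[
\nabla^2r\ge\big(\rho'/\rho-Cr^{-1-\gamma_0}\big)(g-dr^2),\qquad \Delta r=(n-1)\rho'/\rho+b,
\]
where $b$ and $\nabla b$ are $O(r^{-1-\gamma_0})$. Also $(\rho'/\rho)'=O(r^{-1-\alpha})$ for some $\alpha>0$. Since $\rho'/\rho\ge\beta_1/r$, the hypotheses hold with $q=((n-1)\rho'/2\rho)^2$, which tends to $\lambda_1$. Hence $u=0$ for $r>1$, and on all of $E$ by unique continuation.
\end{proof}

\subsection{The difference of the resolvents}

For $f\in L^2_{comp}(E)$ put
\[
D(z)f=\big(R_1(z)f-R_2(z)f\big)\big|_E .
\]

\begin{proposition}\label{reduce}
\leavevmode
\begin{enumerate}
\item Under the hypothesis of Theorem \ref{A}, there is $N$ such that $D(z)$ has rank at most $N$ for all $z\notin[0,\infty)$.
\item Let $E$ be warped, and let $S^{(1)}_{11}(\lambda)e_\ell=S^{(2)}_{11}(\lambda)e_\ell$ on $\Lambda$. Then $D(z)(\phi(r)e_\ell)=0$ for all $\phi\in C_0^\infty((0,\infty))$ and $z\notin[0,\infty)$.
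\end{enumerate}
\end{proposition}

\begin{proof}
If $S^{(1)}_{11}(\lambda)a=S^{(2)}_{11}(\lambda)a$, then
\begin{equation}\label{same}
\psi_1(\lambda)a=\psi_2(\lambda)a\quad\text{on }E .
\end{equation}
This follows from Lemma \ref{rellich} on a regular end, and from \eqref{cusp} on a cusp.

Suppose that $E$ is warped and $f=\phi(r)e_\ell$. Solve the radial equation with right-hand side $\phi$ by a function $v$ which vanishes near $r=0$. For large $r$ we have $v=\alpha u_\ell^{in}+\alpha'u_\ell^{out}$. By (F-1) and (F-4), $R_i(\lambda+i0)f=ve_\ell-\alpha\psi_i(\lambda)e_\ell$. Hence
\begin{equation}\label{column}
D(\lambda+i0)f=-\alpha\big(\psi_1(\lambda)-\psi_2(\lambda)\big)e_\ell\big|_E .
\end{equation}
In case (2) this vanishes for $\lambda\in\Lambda$.

In case (1), choose $N$ such that the rank of $S^{(1)}_{11}-S^{(2)}_{11}$ is at most $N$ on a set of energies of positive outer measure. Let $\lambda$ lie in this set. On a cusp, \eqref{same} and \eqref{column} show that $D(\lambda+i0)$ has rank at most $N$ on the span of the functions $\phi e_\ell$, which is dense. On a regular end, \eqref{same} and (F-3) show that $(\mathcal F_1^--\mathcal F_2^-)f$ is orthogonal to the kernel of $S^{(1)}_{11}-S^{(2)}_{11}$. So it vanishes for all $f$ in a subspace of $L^2_{comp}(E)$ of codimension at most $N$. For such $f$, (F-2) and Lemma \ref{rellich} give $D(\lambda-i0)f=0$.

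Finally, $(D(z)f,h)$ is the Cauchy transform of a finite measure on $[0,\infty)$. It is therefore of bounded type in each half-plane, and so is every determinant of such functions. A function of bounded type is zero if its boundary values vanish on a set of positive measure. We apply this to $(D(z)f,h)$ in case (2), and to the minors of order $N+1$ in case (1).
\end{proof}

\section{Unique continuation and local reconstruction}

We use two standard properties of the wave equation.

\smallskip\noindent
\textbf{(W-1)} \emph{Finite speed} (\cite{Si}, \cite[Ch.~2, \S3]{IL}). The support of $C_i(t)f$ lies within distance $|t|$ of the support of $f$.

\smallskip\noindent
\textbf{(W-2)} \emph{Tataru's theorem} (\cite{Ta,KKL}). Let $w$ solve the wave equation on $(-T,T)\times\Omega$, where $\Omega$ is any smooth Riemannian manifold. Suppose that $w=0$ on $(-T,T)\times\mathcal O$, with $\mathcal O$ open. Then $w(t,x)=0$ whenever $|t|+d_\Omega(x,\mathcal O)<T$.

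\smallskip
By duality, the functions $C_i(t)f$ with $f\in C_0^\infty(\mathcal O)$ and $|t|<T$ span a dense subspace of $L^2(\{d_i(\cdot,\mathcal O)<T\})$.

An \emph{embedding} $(\Omega,\Phi)$ is an injective local isometry $\Phi$ from a connected open set $\Omega\subset M_1$ into $M_2$. For $f$ supported in $\Omega$ we define, on $\Omega$,
\[
D_\Phi(z)f=R_1(z)f-\Phi^*R_2(z)\Phi_*f,\qquad K_\Phi(t)f=C_1(t)f-\Phi^*C_2(t)\Phi_*f .
\]
Then $(-\Delta-z)D_\Phi(z)f=0$ on $\Omega$, and
\begin{equation}\label{laplace}
\kappa D_\Phi(-\kappa^2)=\int_0^\infty e^{-\kappa t}K_\Phi(t)\,dt,\qquad\kappa>0 .
\end{equation}

\begin{lemma}\label{local}
For $p_1\in M_1$ and $p_2\in M_2$ there is $T_0>0$ with the following property. Let $0<\epsilon<T\le T_0$ and $x_i\in B(p_i,T)$. Let $\Phi$ be an isometry of $\mathcal O=B(x_1,\epsilon)$ onto $B(x_2,\epsilon)$ with $\Phi(x_1)=x_2$. If $K_\Phi(t)=0$ for $|t|<4T$, then $\Phi$ extends to an isometry $B(x_1,T)\to B(x_2,T)$.
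\end{lemma}

\begin{proof}
Take $T_0$ so small that $B(p_i,10T_0)$ is relatively compact in $M_i$, and the injectivity radius exceeds $5T_0$ on $B(p_i,5T_0)$. Since
\[
2\big(C_i(t)f,C_i(t')h\big)=\big(C_i(t+t')f+C_i(t-t')f,h\big),
\]
the rule $C_1(t)f\mapsto C_2(t)\Phi_*f$, for $f\in C_0^\infty(\mathcal O)$ and $|t|<2T$, defines a linear isometry. By the density statement above, it maps $L^2(B(y,s))$ onto $L^2(B(\Phi y,s))$ for $y\in\mathcal O$ and $s\le2T$. So it intertwines the orthogonal projections onto these spaces. Consequently, a finite intersection of annuli with centers in $\mathcal O$ and radii at most $2T$ has positive measure in $M_1$ if and only if the corresponding intersection in $M_2$ does.

Let $p\in B(x_1,T)$. Apply this to thin annuli containing $p$. By compactness there is $q\in M_2$ with
\begin{equation}\label{dist}
d_2(q,\Phi y)=d_1(p,y)\quad\text{for all }y\in\mathcal O .
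\end{equation}
Differentiating the squares at $y=x_1$ gives $q=\Psi(p)$, where $\Psi=\exp_{x_2}\circ\, d\Phi\circ\exp_{x_1}^{-1}$. This map is a diffeomorphism $B(x_1,T)\to B(x_2,T)$ which extends $\Phi$.

Now differentiate \eqref{dist} in $p\ne x_1$. As $y$ varies near $x_1$, the differentials of $d_1(\cdot,y)$ at $p$ fill an open subset of the unit cosphere of $g_1$. They also have unit length for $\Psi^*g_2$. Two quadratic forms which agree on an open cone are equal, so $\Psi^*g_2=g_1$.
\end{proof}

\section{Uniqueness modulo finite rank}

In view of Proposition \ref{reduce}(1), Theorem \ref{A} follows from the next result.

\begin{theorem}\label{rank}
If $D(z)$ has rank at most $N$ on $C_0^\infty(E)$ for all $z<0$, then $X_1\cong X_2$.
\end{theorem}

\subsection{Continuation by Green's functions}

Call an embedding $(\Omega,\Phi)$ \emph{admissible} if $D_\Phi(z)$ has rank at most $N$ on $C_0^\infty(\Omega)$ for all $z<0$.

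\begin{lemma}\label{glue}
\leavevmode
\begin{enumerate}
\item An embedding is admissible if its restriction to some ball $\mathcal O$ is admissible.
\item If two admissible embeddings agree on a ball $\mathcal O$, then their union is an admissible embedding.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By elliptic unique continuation, $D_\Phi(z)f$ is determined by its restriction to $\mathcal O$. So the form $(D_\Phi(z)f,h)$ has rank at most $N$ on $C_0^\infty(\mathcal O)\times C_0^\infty(\Omega)$. The form is Hermitian, and we repeat the argument in the other variable.

(2) Let the embeddings be $(\Omega,\Phi)$ and $(\Omega',\Phi')$. For $f\in C_0^\infty(\mathcal O)$ put $u_f=R_2(-1)\Phi_*f$. For $f$ in a subspace of codimension at most $N$ we have $R_1(-1)f=u_f\circ\Phi$ on $\mathcal O$. By unique continuation this holds on $\Omega$, and it holds with $\Phi'$ on $\Omega'$. For these $f$, therefore, $u_f\circ\Phi=u_f\circ\Phi'$ on $\Omega\cap\Omega'$.

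Suppose that $\Phi\ne\Phi'$ at some point. Near it choose $x_0,\dots,x_N$ so that the $2N+2$ points $\Phi x_j,\Phi'x_j$ are distinct. The $N+1$ functionals $f\mapsto u_f(\Phi x_j)-u_f(\Phi'x_j)$ are linearly dependent. Let $G$ be the kernel of $R_2(-1)$. Then a nontrivial combination
\[
v=\sum_j\alpha_j\big(G(\cdot,\Phi x_j)-G(\cdot,\Phi'x_j)\big)
\]
vanishes on $\Phi(\mathcal O)$. The complement of a finite set in $M_2$ is connected, so $v=0$ almost everywhere. But $(-\Delta+1)v$ is a nonzero sum of point masses, a contradiction.

Thus $\Phi=\Phi'$ on $\Omega\cap\Omega'$. The same argument for the inverse maps shows that the union is injective. It is admissible by (1).
\end{proof}

Hence the union of all admissible embeddings which extend $(E,\mathrm{id})$ is admissible. We denote this largest embedding by $(\Omega,\Phi)$.

\subsection{Boundary pairs}

Call $(p,q)\in M_1\times M_2$ a \emph{boundary pair} if $p\notin\Omega$ and there are $x_k\in\Omega$ with $x_k\to p$ and $\Phi x_k\to q$.

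\begin{lemma}\label{pairs}
There are finite sets $P\subset M_1$ and $Q\subset M_2$ such that every boundary pair has $p\in P$ or $q\in Q$.
\end{lemma}

\begin{proof}
Consider families of boundary pairs $(p_j,q_j)$ in which the $p_j$ are distinct and the $q_j$ are distinct. We show that such a family has at most $N$ members. A maximal family then provides $P$ and $Q$.

Suppose that there is such a family with $j=0,\dots,N$. Take $T$ smaller than the constants $T_0$ of these pairs, and so small that $d_1(p_j,p_k)$ and $d_2(q_j,q_k)$ exceed $8T$ for $j\ne k$. Choose $x_j\in\Omega\cap B(p_j,T)$ with $\Phi x_j\in B(q_j,T)$. Let $\mathcal O_j\Subset\Omega$ be a small ball about $x_j$, of radius less than $T$.

Suppose that $K_\Phi(t)$, restricted to $\mathcal O_j$, vanished for $|t|<4T$. Then Lemmas \ref{local} and \ref{glue} would add $B(x_j,T)$ to $\Omega$. This is impossible, since $p_j\notin\Omega$. So we can choose $f_j,h_j\in C_0^\infty(\mathcal O_j)$ such that the functions
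\[
w_{jk}(t)=(K_\Phi(t)f_j,h_k),\qquad t\ge0,
\]
satisfy $t_j:=\inf\operatorname{supp}w_{jj}<4T$. For $j\ne k$, (W-1) gives $w_{jk}=0$ on $[0,4T]$.

By admissibility and \eqref{laplace}, the determinant of the Laplace transforms of the $w_{jk}$ vanishes. Hence
\[
\sum_\sigma\operatorname{sgn}(\sigma)\,w_{0\sigma(0)}*\cdots*w_{N\sigma(N)}=0 ,
\]
where $\sigma$ runs over all permutations. By Titchmarsh's theorem, the infima of supports add under convolution. So the support of the term with $\sigma=\mathrm{id}$ begins exactly at $\sum_jt_j$. The support of every other term begins strictly later. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{rank}}

Let $B\Subset M_1$ be a small strongly convex ball which meets $\Omega$, and let $x\in B\cap\Omega$. Let $\Theta$ be the set of unit vectors $\theta$ at $x$ whose geodesic leaves $\Omega$ before it leaves $B$. Denote the first exit time from $\Omega$ by $t(\theta)$. It is bounded below by a positive constant. For small $\epsilon$ the set
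\[
A_\epsilon=\{\exp_x(t\theta):\theta\in\Theta,\ t(\theta)-\epsilon<t<t(\theta)\}\subset\Omega
\]
therefore has volume at least $c\,\epsilon|\Theta|$, with $c>0$.

As $t\uparrow t(\theta)$, the unit speed curve $\Phi(\exp_xt\theta)$ converges in $X_2$. Its limit is singular, or it forms a boundary pair with $\exp_x(t(\theta)\theta)$. By Lemma \ref{pairs}, each point of $A_\epsilon$ lies within $\epsilon$ of $P$, or its image lies within $\epsilon$ of $Q\cup(X_2\setminus M_2)$. The map $\Phi$ is injective and preserves volume, and $\Phi(A_\epsilon)$ stays in a bounded set. By \eqref{S} and $n\ge2$, we get $\operatorname{vol}A_\epsilon=o(\epsilon)$. Hence $|\Theta|=0$.

Thus almost every point of $B$ is joined to $x$ by a minimizing geodesic which lies in $\Omega$. It follows that $B\subset\overline\Omega$. By continuity it also follows that $d_2(\Phi x,\Phi x')\le d_1(x,x')$ for all $x,x'\in B\cap\Omega$.

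Since $M_1$ is connected, $\Omega$ is dense. So $\Phi$ extends to a locally $1$-Lipschitz map $M_1\to X_2$. This map is $1$-Lipschitz, because $d_1$ is a length metric. The same argument applies to $\Phi^{-1}$. Therefore $\Phi$ is a distance-preserving bijection between dense subsets of $X_1$ and $X_2$, and it extends to an isometry. \qed

\subsection{Proof of Theorem \ref{B}}

Let $\lambda\in\Lambda$ and $a\in L^2(Y)$. The solutions $\psi_1(\lambda)a$ and $\psi_2(\lambda)a$ have the same incoming and outgoing data at $E_2$. As in \eqref{same}, they agree on $E_2$. By (F-3), $\mathcal F_1^-(\lambda)f=\mathcal F_2^-(\lambda)f$ for $f\in L^2_{comp}(E_2)$. By Lemma \ref{rellich}, $R_1(\lambda-i0)f=R_2(\lambda-i0)f$ on $E_1$.

As in Proposition \ref{reduce}, this identity extends to all $z\notin[0,\infty)$. It then holds for both boundary values at every $\lambda>\lambda_1$ which is not a threshold or an eigenvalue. By (F-2) and duality, for all these $\lambda$,
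\begin{equation}\label{trans}
\mathcal F_1^\pm(\lambda)^*a=\mathcal F_2^\pm(\lambda)^*a\quad\text{on }E_2,\qquad a\in L^2(Y).
\end{equation}

Now take $\lambda$ below the thresholds of all the other regular ends. The outgoing data of $\psi_i(\lambda)a\in\mathcal B^*$ away from $E_1$ then consist of at most one number for each cusp. For $a$ in a subspace of finite codimension, all these numbers vanish in both manifolds. For such $a$, (F-3) gives
\[
\mathcal F_i^-(\lambda)^*a=\mathcal F_i^+(\lambda)^*S^{(i)}_{11}(\lambda)a,\qquad i=1,2.
\]
By \eqref{trans}, the solution $\mathcal F_1^+(\lambda)^*\big(S^{(1)}_{11}-S^{(2)}_{11}\big)a$ vanishes on $E_2$. It is then identically zero, and so are its outgoing data. Thus $S^{(1)}_{11}(\lambda)-S^{(2)}_{11}(\lambda)$ has finite rank for almost every $\lambda$ in an interval, and Theorem \ref{A} applies. \qed

\section{Uniqueness from sparse incident waves}

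In view of Proposition \ref{reduce}(2), Theorem \ref{C} follows from the next result.

\begin{theorem}\label{sparse}
Let $E$ be warped, let $X_1,X_2$ satisfy \textup{(M)}, and let $\mathcal L$ satisfy \textup{(U-1)} and \textup{(U-2)}. Suppose that $D(z)(\phi(r)e_\ell)=0$ for all $z<0$, $\ell\in\mathcal L$ and $\phi\in C_0^\infty((0,\infty))$. Then $X_1\cong X_2$.
\end{theorem}

By elliptic unique continuation and \eqref{laplace}, every embedding $(\Omega,\Phi)$ which extends $(E,\mathrm{id})$ satisfies
\begin{equation}\label{good}
K_\Phi(t)(\phi(r)e_\ell)=0\quad\text{on }\Omega,\qquad t\in\mathbb R,\ \ell\in\mathcal L .
\end{equation}
We first use (U-1) to recover the metric up to the cut locus. We then use (U-2) to recover the way in which the manifold is glued along it.

\subsection{The cut locus}

In this subsection we drop the index $i$. Let $\Sigma=\{1\}\times Y$. Let $\gamma(y,s)$ be the geodesic which starts at $(1,y)$ with velocity $-\partial_r$, so that $E$ corresponds to $s<1$. Write the volume element in these coordinates as $J(y,s)\,dy\,ds$, with $J(y,0)=1$.

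Let $c(y)\in[1,\infty]$ be the supremum of the $s$ for which $\gamma(y,[0,s])\subset M$ and $d(\gamma(y,s),\Sigma)=s$. Put
\[
U=\{(y,s):s<c(y)\},\qquad\mathcal C=M\setminus\gamma(U).
\]
If $c(y)<\infty$, let $p(y)\in X$ be the limit of $\gamma(y,s)$ as $s\uparrow c(y)$. A \emph{cleave point} is a point of $M$ with exactly two shortest geodesics to $\Sigma$, neither of them focal. Finally, put
\[
Y^*=\Big\{y: c(y)<\infty,\ \inf_{0\le s<c(y)}J(y,s)>0\Big\}.
\]
Parts (1)--(3) of the next lemma are classical for complete manifolds; compare \cite{He}.

\begin{lemma}\label{cut}
Assume \textup{(M)}.
\begin{enumerate}
\item The function $c$ is continuous, and $\gamma$ is a diffeomorphism of $U$ onto an open set. For $0<s<c(y)$, the only point of $\overline\Sigma$ nearest to $\gamma(y,s)$ is $(1,y)$.
\item Near a cleave point, $\mathcal C$ is a smooth hypersurface of cleave points. Its two sides are reached by the geodesics close to the two given ones.
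\item The points of $\mathcal C$ which are not cleave points form an $\mathcal H^{n-1}$-null set.
\item For almost every $y\in Y^*$, the point $p(y)$ is a cleave point.
\end{enumerate}
\end{lemma}

\begin{proof}
A shortest path to $\overline\Sigma$ from a regular point on its inner side remains shortest when it is continued radially into the end. By (M) it is therefore a normal geodesic in $M$. By the Arzel\`a--Ascoli theorem, the shortest geodesics from $\Sigma$ to a compact subset of $M$ form a compact family.

With this compactness, the usual proofs show that $U$ is open and give the assertions on $\gamma$ in (1). They also show that a point of $\mathcal C$ with no focal shortest geodesic has finitely many shortest geodesics, and at least two.

Next suppose that $y_k\to y$ and $c(y_k)>s$. A subsequence of the paths $\gamma(y_k,\cdot)|_{[0,s]}$ converges to a path which realizes the distance from $\Sigma$. By (M) this path is regular before time $s$, so $c(y)\ge s$. Thus $c$ is also upper semicontinuous, and (1) follows.

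Near a point with $k$ shortest geodesics, none of them focal, we have $d(\cdot,\Sigma)=\min(s_1,\dots,s_k)$. Here the $s_j$ are smooth functions with distinct unit gradients. For $k=2$ this gives (2). For $k\ge3$, the gradients of $s_1-s_2$ and $s_1-s_3$ are independent, since three points of a sphere are never collinear. So these points lie in countably many submanifolds of codimension two.

To finish (3), consider $p=\gamma(y,s)$ with $s=d(p,\Sigma)$ and $d\gamma$ singular at $(y,s)$. The image of the set where $d\gamma$ has rank at most $n-2$ is $\mathcal H^{n-1}$-null, by the Sard--Federer theorem \cite[3.4.3]{Fe}. Suppose then that the rank is $n-1$. The Jacobian has a simple zero in $s$, so the critical set is locally a smooth graph $s=f(y)$. By the Gauss lemma, the kernel of $d\gamma$ along this graph is spanned by a vector field $v$ on $Y$. The map $\Gamma(y)=\gamma(y,f(y))$ satisfies $d\Gamma(v)=(vf)\,\partial_s\gamma$.

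Suppose that $vf\ne0$ at $y$. Normalize $v$ so that $vf=1$, and let $y(t)$ be its integral curve with $y(0)=y$. The geodesic $\gamma(y(-t),[0,s-t])$, followed by the curve $\Gamma(y([-t,0]))$, joins $\Sigma$ to $p$ and has length $s$. So this path is a geodesic. Its final velocity is $\partial_s\gamma(y,s)$, which forces $y(-t)=y$, a contradiction. Hence $vf=0$, and $p$ is the image of a point where $d\Gamma$ is not injective. By the area formula such images form an $\mathcal H^{n-1}$-null set.

For (4), let $A$ be the set of $y$ with $c(y)\le k$, with $J(y,\cdot)\ge1/k$ on $[0,c(y))$, and with $p(y)$ singular. The final segments of length $\epsilon$ of these geodesics fill a volume of at least $\epsilon|A|/k$. By \eqref{S}, $|A|=0$. If instead $y\in Y^*$ and $p(y)$ is regular, then $\gamma$ is a diffeomorphism near $(y,c(y))$. There the preimage of the set in (3) is $\mathcal H^{n-1}$-null, and so its projection to $Y$ has measure zero.
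\end{proof}

\begin{lemma}\label{optics}
Let $p\in M$ lie on the inner side of $\Sigma$, at distance $s>0$. Suppose that its shortest geodesics start at $y_1,\dots,y_k$ and are not focal. Let $\chi\in C_0^\infty(\mathbb R)$ have sufficiently small support, with $\chi(0)=1$. Put $f_\tau=e^{i\tau(1-r)}\chi(1-r)e_\ell$. Then
\[
\lim_{\tau\to\infty}\big(C(s)f_\tau\big)(p)=\frac12\sum_{j=1}^kJ(y_j,s)^{-1/2}e_\ell(y_j).
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ and disjoint neighborhoods $W_j$ of $y_j$ such that $\gamma$ embeds each tube $W_j\times(-s-2\delta,s+2\delta)$. Write $e_\ell=a_0+\sum_ja_j$, where $a_j\in C_0^\infty(W_j)$ and $a_0$ vanishes near every $y_j$. Take $\operatorname{supp}\chi\subset(-\delta,\delta)$ so small that, by (W-1), $a_0$ contributes nothing near $p$ at time $s$.

For $a_j$ we use geometric optics in the tube, with coordinates $(y,\sigma)$. The phases are $\sigma\mp t$, and the leading amplitudes are
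\[
\tfrac12\,\chi(\sigma\mp t)\,a_j(y)\,J(y,\sigma\mp t)^{1/2}J(y,\sigma)^{-1/2}.
\]
The amplitudes of all orders have compact support in the tube for $0\le t\le s$. With sufficiently many terms, energy estimates and interior elliptic regularity make the error $O(\tau^{-1})$ near $p$. At time $s$ only the phase $\sigma-t$ reaches $p$, and it gives the stated value.
\end{proof}

\subsection{Reconstruction up to the cut locus}

We regard $g_i$ as a metric on $U_i$ by means of $\gamma_i$.

\begin{lemma}\label{metric}
We have $g_1=g_2$ on $U_1\cap U_2$.
\end{lemma}

\begin{proof}
Consider the interior of the subset of $U_1\cap U_2$ where $g_1=g_2$. Let $\Omega$ be its component which contains $\{s<1\}$. Then $\Phi=\gamma_2\circ\gamma_1^{-1}$ is an embedding of $\gamma_1(\Omega)$, and we identify this set with $\Omega$.

Suppose that $\Omega\ne U_1\cap U_2$. Then there is a point $(y_0,s_0)\in(U_1\cap U_2)\setminus\Omega$ such that $(y_0,s)\in\Omega$ for $s<s_0$. Put $p_i=\gamma_i(y_0,s_0)$.

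Take $W\ni y_0$ from (U-1), and a smaller neighborhood $W'\Subset W$. By Lemma \ref{cut}(1) there is $T<\min(T_0,1)$ with
\[
d_i\big(p_i,\{1\}\times(Y\setminus W')\big)>s_0+6T,\qquad i=1,2 .
\]
Let $\mathcal O\Subset\Omega$ be a small ball about $x=(y_0,s_0-T/2)$, of radius less than $T/2$. For $h\in C_0^\infty(\mathcal O)$ consider the wave $w(t)=K_\Phi(t)h$ on $\Omega$.

By \eqref{good} and self-adjointness, $w(t)$ is orthogonal to $\phi(r)e_\ell$ for all $\phi$ and all $\ell\in\mathcal L$. So for each $s<1$ the function $w(t,\cdot,s)$ on $Y$ is orthogonal to these $e_\ell$. By (W-1), this function is supported in $\overline{W'}$ when $|s|<T$ and $|t|<s_0+4T$. By (U-1), it vanishes for such $s$ and $t$.

Every point of $\mathcal O$ is joined to $(y_0,0)$ by a path in $\Omega$ of length less than $s_0$. So (W-2) gives $w=0$ on $\mathcal O$ for $|t|<4T$. By Lemma \ref{local}, $\Phi|_{\mathcal O}$ extends to an isometry of the balls of radius $T$ about $\gamma_1(x)$ and $\gamma_2(x)$. This isometry carries the geodesics $\gamma_1(y,\cdot)$ through $\mathcal O$ to the geodesics $\gamma_2(y,\cdot)$. Hence it equals $\gamma_2\circ\gamma_1^{-1}$ near $p_1$. Thus $(y_0,s_0)\in\Omega$, a contradiction.
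\end{proof}

\subsection{Proof of Theorem \ref{sparse}}

By Lemma \ref{metric}, the identity \eqref{good} holds on $U_1\cap U_2$. For $f=\phi(r)e_\ell$ with $\ell\in\mathcal L$, it says that
\begin{equation}\label{good2}
\big(C_1(t)f\big)(\gamma_1(y,s))=\big(C_2(t)f\big)(\gamma_2(y,s)).
\end{equation}
These waves are smooth on $M_i$. So \eqref{good2} persists at $s=\min(c_1(y),c_2(y))$ if both points are regular.

\smallskip
\emph{Step 1: $c_1=c_2$.} Suppose that the open set $\{c_1<c_2\}$ is not empty. It is contained in $Y_1^*$, because there $J_1=J_2$ for $s<c_1(y)$, while $J_2>0$ for $s\le c_1(y)$. By Lemma \ref{cut}(4), it contains a point $y$ for which $p_1(y)$ is a cleave point. Put $s=c_1(y)$, and let $y'$ be the foot of the second geodesic.

The point $\gamma_2(y,s)$ has only one shortest geodesic. Insert $f_\tau$ in \eqref{good2} and apply Lemma \ref{optics} to both sides. The terms belonging to $y$ cancel, and we get
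\[
J_1(y',s)^{-1/2}e_\ell(y')=0\qquad(\ell\in\mathcal L).
\]
This contradicts (U-2). By symmetry, $c_1=c_2$. Thus $c$, $U$, $J$ and $Y^*$ are common to the two manifolds.

\smallskip
\emph{Step 2: the gluings agree.} Let $Y'$ be the set of $y$ for which both $p_1(y)$ and $p_2(y)$ are cleave points. By Lemma \ref{cut}, it is open and has full measure in $Y^*$. Let $y\in Y'$ and $s=c(y)$. Let $y'$ and $y''$ be the second feet in $M_1$ and in $M_2$. The computation of Step 1 now gives
\[
J(y',s)^{-1/2}e_\ell(y')=J(y'',s)^{-1/2}e_\ell(y'')\qquad(\ell\in\mathcal L).
\]
By (U-2), $y'=y''$. Hence $p_1(y)\mapsto p_2(y)$ is a well defined bijection $p_1(Y')\to p_2(Y')$. It extends $\gamma_2\circ\gamma_1^{-1}$ to a bijection
\[
\Phi:M_1\setminus Z_1\to M_2\setminus Z_2,\qquad Z_i=\mathcal C_i\setminus p_i(Y').
\]
By Lemma \ref{cut}(2), $\Phi$ is continuous across the hypersurface $p_1(Y')$, and it is a smooth isometry up to this hypersurface on each side. The same is true of $\Phi^{-1}$. So $\Phi$ preserves the lengths of curves.

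\smallskip
\emph{Step 3: completion.} The set $Z_i$ is closed in $M_i$. Its cleave points are images of points of the null set $Y^*\setminus Y'$, near which $p_i$ is smooth. Together with Lemma \ref{cut}(3), this gives $\mathcal H^{n-1}(Z_i)=0$.

Removing such a set does not change the intrinsic distance, since almost every short geodesic from a point outside it misses it. So $\Phi$ preserves distances, and it extends to an isometry $X_1\to X_2$. \qed

\section{Determining sets of modes}

In this section we prove Theorem \ref{D}. The first three subsections verify (U-1) and (U-2). The last one gives the counterexamples.

\subsection{Tori}

We need to know that a set of lattice points of positive upper density is a set of uniqueness for entire functions of small exponential type. Results of this kind are due to Ronkin and Berndtsson; see \cite{Be}. We include a proof of the version that we use.

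\begin{lemma}\label{lattice}
For $\nu\ge1$ and $\theta,b>0$ there are $a,\epsilon,R_0>0$ with the following property. Let $F$ be entire on $\mathbb C^\nu$, with $|F(z)|\le\exp(\epsilon\sum_j|\operatorname{Im}z_j|)$, and let $R\ge R_0$. If $|F|\le e^{-bR}$ at $\theta R^\nu$ or more points of $\mathbb Z^\nu\cap[-R,R]^\nu$, then $|F|\le e^{-aR}$ on $[-R,R]^\nu$.
\end{lemma}

\begin{proof}
We may assume $\theta\le1$. First let $\nu=1$. Choose $0<\eta<\theta/2$ with $\eta\log(8e/\theta)<b/2$. Put $\epsilon=\eta/10$ and $N=\lfloor\eta R\rfloor$. Among the given integers select $N$ whose consecutive gaps are at least $k=\theta R/(2N)$. On $[-R,R]$ the moduli of their Lagrange basis polynomials have sum at most
\[
\sum_{j=1}^N\frac{(2R/k)^{N-1}}{(j-1)!\,(N-j)!}=\frac{(8N/\theta)^{N-1}}{(N-1)!}\le(8e/\theta)^N .
\]
So the interpolating polynomial of $F$ is bounded there by $e^{-bR/2}$. Hermite's formula on the circle $|z|=5R$ bounds the remainder by
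\[
\tfrac54\,2^{-N}e^{5\epsilon R}\le\tfrac52\,e^{-(\log2-1/2)\eta R}.
\]
This proves the case $\nu=1$.

For $\nu>1$ put $\theta'=3^{-\nu}\theta/2$. At least $\theta'R^{\nu-1}$ lattice lines parallel to the last axis contain $\theta'R$ or more of the given points. By the first case, $|F|\le e^{-a'R}$ on these lines within the cube, for some $a'>0$. Now fix any $z_\nu\in[-R,R]$ and apply the case $\nu-1$.
\end{proof}

Let $\mathcal L\subset\mathbb Z^{n-1}$ have positive upper density. Suppose that $\phi$ is supported in a sufficiently small cube and is orthogonal to $e^{im\cdot y}$ for all $m\in\mathcal L$. After a translation and a normalization, its Fourier transform satisfies the hypotheses of Lemma \ref{lattice} with $b=1$, for a sequence $R\to\infty$. Hence $\phi=0$, which is (U-1).

If $\alpha e^{im\cdot y}=\alpha'e^{im\cdot y'}$ on $\mathcal L$, then $\alpha=\alpha'$. If this number is not zero, then $e^{im\cdot(y-y')}=1$ on the group generated by $\mathcal L$. So (U-2) holds when $\mathcal L$ generates $\mathbb Z^{n-1}$.

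\subsection{Spheres}

For orthonormal $\xi,\omega\in\mathbb R^n$, the function $(y\cdot(\xi+i\omega))^k$ is a spherical harmonic of degree $k$. Such functions span all harmonics of that degree.

Let $\phi$ be supported within distance $\epsilon$ of $y_0$, and orthogonal to the harmonics with degree in $A$. For $|\xi-y_0|<\epsilon$, the function
\[
F(z)=\int\phi(y)\,\big(y\cdot(\xi+i\omega)\big)^z\,dy
\]
is entire of exponential type $O(\epsilon)$, and it vanishes on $A$. If $\epsilon$ is small compared with the upper density of $A$, Jensen's formula gives $F=0$. For each integer $k\ge0$, the value $F(k)$ is real analytic in $(\xi,\omega)$. The manifold of these pairs is connected, since $n\ge3$. So $F(k)=0$ for all pairs, and $\phi=0$. This is (U-1).

Now let $k\in A$ be odd, and let $y,y',\alpha,\alpha'$ be as in (U-2). Choose $\omega$ orthogonal to $y$ and $y'$. Taking first $\xi=y$ and then $\xi=y'$, we get
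\[
\alpha=\alpha'(y\cdot y')^k,\qquad\alpha'=\alpha(y\cdot y')^k.
\]
Since $(y\cdot y')^k<1$, adding these equations gives $\alpha=\alpha'=0$.

\subsection{General cross sections}

We use Beurling's gap theorem \cite[Ch.~VII A]{Ko}. It states that a finite complex measure on $\mathbb R$ is zero if it vanishes on intervals $(a_k,b_k)$ as in Theorem \ref{D}(3) and its Fourier transform vanishes on an interval.

Let $\phi$ be a compactly supported measure on $Y$ whose support is not all of $Y$. Suppose that $(\phi,e_\ell)=0$ whenever $\mu_\ell\in\bigcup_k(a_k,b_k)$. For $\eta\in C_0^\infty(Y\setminus\operatorname{supp}\phi)$, the series
\[
\big(\phi,\cos(t\sqrt{-\Delta_Y})\eta\big)=\sum_\ell(\phi,e_\ell)(e_\ell,\eta)\cos t\mu_\ell
\]
converges absolutely. By finite speed of propagation on $Y$, it vanishes for small $|t|$. Beurling's theorem shows that the projection of $\phi$ to each eigenspace is orthogonal to $\eta$. This projection thus vanishes on an open set, and so it is zero. Hence $\phi=0$. This gives both (U-1) and (U-2).

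\subsection{Counterexamples}

\begin{proposition}\label{covers}
Let a finite group $G$ of order $q\ge2$ act freely by isometries on a smooth compact cross section $Y$. Then there are smooth manifolds $X_1,X_2$ with the warped end $E$ which are not homeomorphic, and which satisfy $S^{(1)}_{11}(\lambda)e_\ell=S^{(2)}_{11}(\lambda)e_\ell$ for every $G$-invariant mode $e_\ell$.
\end{proposition}

\begin{proof}
Let $Z=\mathbb R\times Y$ be a warped product which consists of two copies of $E$ and a compact middle part. Put $Z'=Z/G$, and form $X_0=Z'\#Z'$ by joining the middle parts. Let $X_1$ be $Z$ with $q$ copies of $Z'$ attached at the points of a $G$-orbit. Let $X_2$ consist of two copies of $Z$, joined by $q$ necks along an orbit. Both are $q$-sheeted coverings of $X_0$, and we give them the lifted metric. They have $2q+2$ and $4$ ends respectively, so they are not homeomorphic.

In both coverings, $E$ is the full preimage of the first end of $X_0$. A $G$-invariant mode descends to $Y/G$. By uniqueness, $\psi_i(\lambda)e_\ell$ is the lift of the corresponding solution on $X_0$. So the two solutions agree on $E$.
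\end{proof}

Every proper subgroup of $\mathbb Z^{n-1}$ lies in a subgroup of prime index. The modes of that subgroup are invariant under a nontrivial finite group of translations. The spherical harmonics of even degree are invariant under the antipodal map. Proposition \ref{covers} therefore completes the proof of Theorem \ref{D}.

\begin{example}\label{thin}
Let $n\ge3$, let $Y$ be the standard torus, and let $\mathcal L=\{m:m_1m_2=0\}$. This set is infinite and generates $\mathbb Z^{n-1}$. On $Z=\mathbb R\times Y$ take the metric whose dual form is
\[
\xi^2+\rho(r)^{-2}\big(|\eta|^2+2b(r)\eta_1\eta_2\big),
\]
where $|b|<1$ and $b$ is supported in the middle part. For $m\in\mathcal L$ the radial equation involves $b$ only through $b^2$. So $b=b_1+b_2$ and $b=b_1-b_2$ give the same columns, if $b_1$ and $b_2$ are nonzero with disjoint supports. An isometry which fixes $E$ preserves the radial geodesics, so it would be the identity. Hence $\mathcal L$ is not determining.
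\end{example}

\begin{example}\label{flip}
This is the familiar reflection ambiguity of transmission problems on the line. Let $\rho(r)=\rho(-r)$ for large $|r|$, but not for all $r$, and let both ends be regular. The warped products on $\mathbb R\times Y$ with profiles $\rho(r)$ and $\rho(-r)$ have the same ends. They have the same $S_{12}$, since the transmission coefficient of each mode is the same in both directions. As in Example \ref{thin}, no isometry between them fixes $E_1$. So the conclusion of Theorem \ref{B} can fail when two regular ends have equal thresholds.
\end{example}

\end{document}
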